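\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title{A short proof of the formula for the fundamental solution of the higher spin Laplace operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hk}{\mathcal{H}_k}
\newcommand{\Dk}{\mathcal{D}_k}
\newcommand{\JR}{\mathcal{J}_R}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\ud}{\inner{u,\partial_x}}
\newcommand{\dd}{\inner{\partial_u,\partial_x}}
\newcommand{\xd}{\inner{x,\partial_u}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Id}{\operatorname{Id}}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give an elementary proof of the formula of De Bie, Eelbode and Roels for the fundamental solution of the higher spin Laplace operator on $\R^m$, including its constant, for every spin and every $m\geq3$ with $m\neq4$. Three contractions of one first-order identity show that the operator maps the kernel to the divergence of a radial field. The constant is then read off from the integral of a monomial over $[0,1]$. No Riesz potentials, Fourier transforms, special functions or recursions are needed. Ellipticity and invariance under inversion follow as consequences.
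\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the computation of the fundamental solution of the higher spin Laplace operator $\Dk$. This conformally invariant operator of second order acts on functions $f(x,u)$ which are harmonic and homogeneous of degree $k$ in $u$. It goes back to W\"unsch and Branson \cite{W,Br}, and its function theory was developed in the setting of Clifford analysis by De Bie, Eelbode and Roels \cite{DER}. Their main result \cite[Theorems 5.1 and 5.2]{DER} says that, for each harmonic polynomial $H_k$ homogeneous of degree $k$,
\begin{equation}\label{goal}
\Dk\Big(|x|^{2-m}H_k(\omega u\omega)\Big)=\frac{4(4-m)\pi^{\frac m2}}{(2k+m-4)\Gamma\left(\frac m2-1\right)}\,\delta(x)H_k(u),
\end{equation}
where $\omega u\omega$ is the reflection of $u$ in the hyperplane orthogonal to $\omega=x/|x|$.

\medskip\noindent
The proof in \cite{DER} applies $\Dk$ to a family of kernels built on a highest weight vector and continues this family meromorphically with the help of Riesz potentials. Four further lemmas on powers of the Laplace operator are then used to evaluate the residue. An equivalent formula had been obtained in tensor notation by Erdmenger and Osborn \cite{EO}. They invert the symbol by a recursion, take the Fourier transform term by term, and evaluate the resulting sums by a second recursion in the spin. Invariance and Schur's lemma give the shape of kernels of this type but leave the constant open, see Ding, Walter and Ryan \cite{DWR1}. Formula \eqref{goal} is an input to later work on operators of higher order \cite{DWR2} and on Poisson's equation \cite{DR}.

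\medskip\noindent
Our proof only requires the first derivatives of the kernel, and these are locally integrable. They satisfy an identity which is familiar in physics as the special conformal Ward identity for a two-point function; the operator occurring in it is the generator found in \cite[Proposition A.1]{DER}. We verify this identity directly. The new step is to contract it with $\partial_u$, $u$ and $\partial_x$. This produces $\Dk$ on one side and the divergence of a radial field on the other (Proposition \ref{divergence}), so the vanishing away from the origin and the singularity at the origin are dealt with at once. What remains is the average of a reflection over the sphere. This average is due to Dunkl, Li, Ryan and Van Lancker \cite[Lemma 6]{DLRV}, who computed it with Gegenbauer polynomials and the Saalsch\"utz formula in order to normalise the Rarita-Schwinger kernel. We obtain it by evaluating at one isotropic vector. Beyond calculus, the proof uses only Schur's lemma and the irreducibility of the space of spherical harmonics of degree $k$.

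\medskip\noindent
Section \ref{Prelim} fixes the notation, and section \ref{FunSol} contains the proof of \eqref{goal}. In section \ref{Conn}, which is not needed for that proof, we deduce the ellipticity of $\Dk$ and its behaviour under inversion.

\section{Preliminaries}\label{Prelim}

Let $m\geq3$ and $k\geq0$. We abbreviate
\[
n:=2k+m-2
\]
and leave aside the pair $(m,k)=(4,0)$, so that $n\neq0,2$. We write $\R^m_0=\R^m\setminus\{0\}$, $\omega=x/|x|$, and $A_m=2\pi^{m/2}/\Gamma(m/2)$ for the area of $S^{m-1}$. The space $\Hk$ consists of the complex harmonic polynomials in $u\in\R^m$ which are homogeneous of degree $k$. It is an irreducible representation of $\mathrm{O}(m)$, see e.g.\ \cite{GM}. In the Clifford algebra with $x^2=-|x|^2$ one has
\[
\omega u\omega=u-2\inner{u,\omega}\omega ,
\]
and in section \ref{FunSol} this may be read as mere notation. As reflections are orthogonal, $R(\omega)H_k(u):=H_k(\omega u\omega)$ defines an element $R(\omega)$ of $\End(\Hk)$.

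\begin{definition}
With $\ud=\sum_ju_j\partial_{x_j}$ and $\dd=\sum_j\partial_{u_j}\partial_{x_j}$, the higher spin Laplace operator on $\Hk$-valued functions or distributions is
\begin{equation}\label{defD}
\Dk:=\Delta_x-\frac4n\left(\ud-\frac{|u|^2}{n-2}\dd\right)\dd .
\end{equation}
\end{definition}

\noindent
The operator in brackets maps $\mathcal H_{k-1}$-valued functions to $\Hk$-valued ones, because $[\Delta_u,\ud]=2\dd$ and $\Delta_u(|u|^2h)=2(n-2)h$ for $h\in\mathcal H_{k-2}$. Thus $\Dk$ preserves the values. The product rule also gives
\begin{equation}\label{comm}
\big[\dd,\ud\big]=\Delta_x,\qquad \big[\dd,|u|^2\big]=2\ud .
\end{equation}
All distributions below are polynomials in $u$ whose coefficients are distributions in $x$. We need two standard facts about them.

\begin{lemma}\label{homog}
Let $F$ be smooth on $\R^m_0$ and homogeneous of degree $2-m$. Then the pointwise first derivatives of $F$ are also its distributional derivatives on $\R^m$, and
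\[
\sum_{j=1}^m\partial_{x_j}\left(\frac{x_j}{|x|^2}F\right)=\delta(x)\int_{S^{m-1}}F(\omega)\,\mathrm d\omega .
\]
\end{lemma}

\begin{proof}
The first derivatives have degree $1-m$ and are therefore locally integrable. Integration by parts over $|x|>\varepsilon$ leaves a boundary term $O(\varepsilon^{2-m}\varepsilon^{m-1})=O(\varepsilon)$, which proves the first claim. In polar coordinates, the divergence sends a test function $\phi$ to
\[
-\int_{S^{m-1}}F(\omega)\int_0^\infty\partial_r\phi(r\omega)\,\mathrm dr\,\mathrm d\omega=\phi(0)\int_{S^{m-1}}F(\omega)\,\mathrm d\omega .\qedhere
\]
\end{proof}

\section{Fundamental solution}\label{FunSol}

For $k=0$, the relation $\Delta_x|x|^{2-m}=(2-m)A_m\delta(x)$ follows from Lemma \ref{homog}, since the gradient of $|x|^{2-m}$ is radial. We will reduce the case of arbitrary spin to the same lemma. Fix $H_k\in\Hk$ and put
\[
\Phi(x,u):=|x|^{2-m}H_k(\omega u\omega).
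\]
This function is $\Hk$-valued and homogeneous of degree $2-m$ in $x$.

\begin{lemma}\label{first}
For $1\leq j\leq m$, we have in the sense of distributions on $\R^m$:
\begin{equation}\label{ward}
\partial_{x_j}\Phi=\frac1{|x|^2}\Big((2-m)x_j+2u_j\xd-2\inner{u,x}\partial_{u_j}\Big)\Phi .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{homog} it suffices to check this for $x\neq0$. The vector $w=u-2\inner{u,x}x/|x|^2$ satisfies $\xd w=-x$ and $\partial_{u_j}w=e_j-2x_jx/|x|^2$, with $e_j$ the $j$-th basis vector. Hence
\[
|x|^2\partial_{x_j}w=-2u_jx-2\inner{u,x}\left(e_j-\frac{2x_jx}{|x|^2}\right)=\Big(2u_j\xd-2\inner{u,x}\partial_{u_j}\Big)w .
\]
By the chain rule, the same relation holds with $H_k(w)$ in place of $w$. The factor $|x|^{2-m}$ contributes the term $(2-m)x_j$.
\end{proof}

\noindent
The following identity is the heart of the proof.

\begin{proposition}\label{divergence}
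In the sense of distributions on $\R^m$, we have
\[
(n-2)\,\Dk\Phi=n(4-m)\,T,\qquad\text{where}\quad T:=\sum_{j=1}^m\partial_{x_j}\left(\frac{x_j}{|x|^2}\Phi\right).
\]
\end{proposition}

\begin{proof}
Consider the locally integrable functions $P:=|x|^{-2}\xd\Phi$ and $Q:=|x|^{-2}\inner{u,x}\Phi$. We apply $\partial_{u_j}$, $u_j$ and $\partial_{x_j}$ in turn to \eqref{ward} and sum over $j$:
\begin{align}
\dd\Phi&=\big((2-m)+2(m+k-1)-2\big)P=nP,\label{c1}\\
\ud\Phi&=(2-m)Q+2|u|^2P-2kQ=2|u|^2P-nQ,\label{c2}\\
\Delta_x\Phi&=(4-m)T+2\ud P-2\dd Q.\label{c3}
\end{align}
In \eqref{c1} we used that $P$ has degree $k-1$ in $u$ and that $\Delta_u\Phi=0$. In \eqref{c2} we used that $\Phi$ has degree $k$ in $u$. In \eqref{c3} the last term of \eqref{ward} was first rewritten by means of $|x|^{-2}\inner{u,x}\partial_{u_j}\Phi=\partial_{u_j}Q-x_j|x|^{-2}\Phi$.

It remains to eliminate $Q$. Applying $\dd$ to \eqref{c2}, and using \eqref{comm} and \eqref{c1}, we get
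\[
\Delta_x\Phi+n\ud P=4\ud P+2|u|^2\dd P-n\dd Q .
\]
Subtracting twice this equation from $n$ times \eqref{c3} gives
\[
(n-2)\Delta_x\Phi-4(n-2)\ud P+4|u|^2\dd P=n(4-m)T .
\]
Since $P=\frac1n\dd\Phi$, the left-hand side is $(n-2)\Dk\Phi$ by \eqref{defD}.
\end{proof}

\noindent
To evaluate $T$, we need the average from \cite[Lemma 6]{DLRV}, for which we give a shorter argument.

\begin{lemma}\label{mean}
For all $H_k\in\Hk$, we have
\[
\frac1{A_m}\int_{S^{m-1}}H_k(\omega u\omega)\,\mathrm d\omega=\frac{m-2}{n}\,H_k(u).
\]
\end{lemma}

\begin{proof}
The average of $R(\omega)$ commutes with $\mathrm O(m)$, so by Schur's lemma it is a scalar $\lambda$. Both sides being polynomials in $u$, we may find $\lambda$ by taking $H_k(u)=(u_1+iu_2)^k$ at the complex point $u=\frac12(e_1-ie_2)$. There $H_k(u)=1$ and
\[
H_k(\omega u\omega)=\big(1-(\omega_1-i\omega_2)(\omega_1+i\omega_2)\big)^k=s^{2k},\qquad s^2:=\omega_3^2+\dots+\omega_m^2 .
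\]
In the coordinates $\omega=(\eta\cos\theta,\zeta\sin\theta)$, with $\eta\in S^1$, $\zeta\in S^{m-3}$ and $0<\theta<\frac\pi2$, we have $s=\sin\theta$ and $\mathrm d\omega=\cos\theta\sin^{m-3}\theta\,\mathrm d\theta\,\mathrm d\eta\,\mathrm d\zeta=s^{m-3}\,\mathrm ds\,\mathrm d\eta\,\mathrm d\zeta$. Therefore
\[
\lambda=\frac{\int_0^1s^{2k+m-3}\,\mathrm ds}{\int_0^1s^{m-3}\,\mathrm ds}=\frac{m-2}{n}.\qedhere
\]
\end{proof}

\noindent
Lemmas \ref{homog} and \ref{mean} give $nT=(m-2)A_m\,\delta(x)H_k(u)$, and Proposition \ref{divergence} becomes
\begin{equation}\label{final}
\Dk\Phi=\frac{(4-m)(m-2)A_m}{2k+m-4}\,\delta(x)H_k(u).
\end{equation}
As $(m-2)A_m=4\pi^{m/2}/\Gamma(\frac m2-1)$, this is \eqref{goal}. Dividing by the constant, we arrive at the main result of \cite{DER}.

\begin{theorem}\label{main}
Let $k\geq0$ and $m\geq3$, with $m\neq4$. The locally integrable $\End(\Hk)$-valued function
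\[
e_k(x):=c_k\,|x|^{2-m}R(\omega),\qquad c_k:=\frac{(2k+m-4)\Gamma\left(\frac m2-1\right)}{4(4-m)\pi^{\frac m2}},
\]
satisfies $\Dk e_k(x)H_k(u)=\delta(x)H_k(u)$ for all $H_k\in\Hk$. In particular, if $K_k(u,v)$ is the reproducing kernel of $\Hk$ for the Fischer inner product, then
\[
E_k(x;u,v):=c_k\,|x|^{2-m}K_k(\omega u\omega,v)
\]
is a fundamental solution of $\Dk$, that is, $\Dk E_k(x;u,v)=\delta(x)K_k(u,v)$.
\end{theorem}

\begin{proof}
The first statement is \eqref{final}. For the second, take $H_k=K_k(\cdot,v)$ with $v$ fixed.
\end{proof}

\begin{remark}
The values $c_0=1/((2-m)A_m)$ and $c_1=1/((4-m)A_m)$ are those of the Newton kernel and of the kernel of the generalised Maxwell operator. The restriction $m\neq4$ is necessary for $k\geq1$: in dimension four \eqref{final} reads $\Dk\Phi=0$ on all of $\R^4$, so no multiple of $|x|^{-2}R(\omega)$ is a fundamental solution. For the pair $(m,k)=(4,0)$ left aside above, the Newton kernel was treated at the start of this section.
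\end{remark}

\section{Connection with ellipticity and conformal invariance}\label{Conn}

In \cite{DER}, ellipticity and conformal invariance are established by separate calculations. Since we have used neither property, both can now be derived from Theorem \ref{main}. In this section $m\geq3$ and $m\neq4$. Let $\sigma_\xi\in\End(\Hk)$ be the symbol of $\Dk$, obtained by replacing $\partial_x$ with $\xi$. The first deduction is the usual parametrix argument.

\begin{proposition}\label{elliptic}
The operator $\Dk$ is elliptic: $\sigma_\xi$ is invertible for all $\xi\in\R^m_0$.
\end{proposition}

\begin{proof}
Let $\chi$ be a test function equal to $1$ near the origin. Then $\Dk(\chi e_k)=\delta\Id+\psi$, with $\psi$ smooth and compactly supported. Hence $-\sigma_\xi\,\widehat{\chi e_k}(\xi)=\Id+\widehat\psi(\xi)$. The right-hand side is invertible for large $|\xi|$, and $\sigma_\xi$ is homogeneous in $\xi$.
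\end{proof}

\noindent
Next, write $x'=x/|x|^2$ and $R(x)=R(\omega)$, and let $\JR f(x):=|x|^{2-m}R(x)f(x')$ be the harmonic inversion. The idea of passing from the covariance of a kernel to that of the operator is taken from \cite{DWR2}.

\begin{proposition}
On smooth $\Hk$-valued functions on $\R^m_0$, we have $\JR\Dk\JR=|x|^4\Dk$.
\end{proposition}

\begin{proof}
The claim is local, so let $f$ have compact support in $\R^m_0$. The function $f-e_k*\Dk f$ tends to zero at infinity and is annihilated by $\Dk$. By Proposition \ref{elliptic} its Fourier transform is supported at the origin, so it is a polynomial and therefore zero.

In the Clifford algebra we have $x'-y'=y^{-1}(x-y)x^{-1}$, and the reflection along a vector $a$ is $u\mapsto-aua^{-1}$. It follows that $|x'-y'|=|x-y|/(|x||y|)$ and $R(x'-y')=R(x)R(x-y)R(y)$. Evaluating $f=e_k*\Dk f$ at $x'$ and changing variables by the inversion, we find
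\begin{align*}
\JR f(x)&=|x|^{2-m}R(x)\int_{\R^m}e_k(x'-y')\,(\Dk f)(y')\,|y|^{-2m}\,\mathrm dy\\
&=\int_{\R^m}e_k(x-y)\,|y|^{-4}(\JR\Dk f)(y)\,\mathrm dy .
\end{align*}
Theorem \ref{main} now gives $\Dk\JR f=|x|^{-4}\JR\Dk f$. Applying the involution $\JR$ proves the claim.
\end{proof}

\end{document}
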